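\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}

\newcommand{\C}{{\mathfrak C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cM}{{\mathcal M}}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}

\title{On $\omega$-categorical non-associative rings with NIP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every $\omega$-categorical ring with NIP, associative or not, is solvable-by-finite. The associative case is Krupi\'nski's theorem that such rings are nilpotent-by-finite. We obtain a nilpotent ideal of finite index for Lie rings, for alternative rings, for Jordan rings without $2$-torsion, and for arbitrary rings whose additive group has fsg. In contrast with the associative case, NIP cannot be weakened to NTP$_2$.
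\end{abstract}

\section{Introduction}

By the Ryll-Nardzewski theorem, a structure in a countable language is $\omega$-categorical exactly when its theory has finitely many $n$-types for each $n$. One expects that an $\omega$-categorical group or ring which is also tame in the sense of model theory is close to being nilpotent. For stable associative rings this goes back to Baldwin and Rose \cite{BR}. Our starting point is the following theorem of Krupi\'nski \cite{Kr}.

\begin{fact}\label{Kr}
An associative ring which is $\omega$-categorical and has NIP contains a nilpotent ideal of finite index.
\end{fact}

The same paper proves the analogue for groups, assuming in addition fsg (finitely satisfiable generics). Later, the conclusion of Fact \ref{Kr} was obtained for $\omega$-categorical associative rings which are generically stable \cite{DK} or have NTP$_2$ \cite{DW}. Associativity is central to the proof of Fact \ref{Kr}, which uses the nilpotency of the Jacobson radical and a description of the quotient in terms of matrix rings.

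Less is known without associativity. Dobrowolski and Wagner \cite{DW} showed that, in an $\omega$-categorical structure of finite burden, every definable biadditive map on a pair of connected abelian groups is trivial. This settles the case of NIP rings of finite burden. The nilpotency of $\omega$-categorical $n$-Engel Lie algebras of characteristic $p$ was proved by d'Elb\'ee, Davoust and Tindzogho Ntsiri \cite{DDT} for $p>n$ under NIP, and then by d'Elb\'ee and Traustason \cite{DT} for $p\geq n$ without NIP.

From now on, a \emph{ring} is an abelian group with a biadditive multiplication. No identity is imposed. The natural extension of Fact \ref{Kr} is the following.

\begin{conjecture}\label{conj}
Every $\omega$-categorical ring with NIP, not necessarily associative, is nilpotent-by-finite.
\end{conjecture}

For an $\omega$-categorical ring $R$ with NIP, we prove three results.
\begin{enumerate}
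\item $R$ is solvable-by-finite (Theorem \ref{solvable}). In particular, if $R$ is simple, then it is finite.
\item If $R$ is a Lie ring, an alternative ring, or a Jordan ring without $2$-torsion, then $R$ is nilpotent-by-finite (Corollary \ref{classical}).
\item If $(R,+)$ has fsg, then $R$ is nilpotent-by-finite (Theorem \ref{nilpotent}).
\end{enumerate}
A solvable associative ring is nilpotent, so (1) contains Fact \ref{Kr}. Statement (3) is the analogue, for arbitrary rings, of the theorem on groups in \cite{Kr}. Statement (1) fails if NIP is replaced by NTP$_2$, or even by supersimplicity (Remark \ref{sharp}). We do not prove Conjecture \ref{conj} in full; Question \ref{question} isolates what is missing.

No radical theory is used. Assuming that the theorem in question fails, we build a rapidly growing chain of finite sets. Each is generated by the previous one together with an element $u_j$ in the image of an idempotent operator $e_j$, where $e_j$ is definable over the previous set. The $e_j$ can be chosen pairwise orthogonal. Then $u_0,u_1,\dots$ can be recovered one after another from their sum, which contradicts uniform local finiteness. The idea of storing many generators in small orthogonal corners is familiar from the generator problem for operator algebras (see e.g.\ \cite{OZ}). Two uses of NIP are adapted from \cite{Kr}: the Baldwin--Saxl condition is applied to a symmetric sequence (there, a Morley sequence in a generically stable type) and to cyclic submodules (there, principal ideals).

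\section{Preliminaries}

Let $R$ be a ring. For subgroups $I,J$ of $R$, we write $IJ$ for the subgroup generated by the products $ab$ with $a\in I$, $b\in J$. Put $R^{(0)}=R$ and $R^{(n+1)}=R^{(n)}R^{(n)}$. The ring is \emph{solvable} if some $R^{(n)}$ is zero. It is \emph{nilpotent} if all sufficiently long products vanish, however they are bracketed. Equivalently, for some $n$, every composition of $n$ left or right multiplications is zero. It is \emph{locally nilpotent} if its finitely generated subrings are nilpotent. We call $R$ \emph{solvable-by-finite} [\emph{nilpotent-by-finite}] if some ideal of finite index is a solvable [nilpotent] ring. We put $\Ann(R)=\{a\in R: aR=Ra=0\}$. For $B\subseteq R$, we denote by $\cM(B)$ the unital subring of $\End(R,+)$ generated by the left and right multiplications by elements of $B$. The symbol $\dim$ always refers to the prime field $\F_p$.

Let $\cA$ be a finite, associative, unital $\F_p$-algebra and $D$ a simple $\cA$-module. Then $\End_\cA(D)$ is a finite field, and we write $\ell(D)$ for the dimension of $D$ over this field.

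\begin{definition}
An idempotent $e\in\cA$ is $\ell$-small if there are $\alpha_1,\dots,\alpha_\ell$ and $\beta_1,\dots,\beta_\ell$ in $\cA$ such that $\beta_i\alpha_i=e$ for all $i$, and $\beta_i\alpha_j=0$ for $i\neq j$.
\end{definition}

In this case, for every finite $\cA$-module $M$, the map $(m_i)\mapsto\sum\alpha_im_i$ embeds $(eM)^\ell$ in $M$. Hence $\dim eM\leq \ell^{-1}\dim M$. Clearly, $e$ remains $\ell$-small in any larger algebra.

\begin{lemma}\label{idempotents}
Let $e_0,\dots,e_{j-1}\in\cA$ be pairwise orthogonal idempotents, where $e_i$ is $\ell_i$-small and $\sum_{i<j}1/\ell_i<1$. Let $D$ be a simple $\cA$-module. Then there is an $\ell(D)$-small idempotent $e_j\in\cA$ which is orthogonal to $e_0,\dots,e_{j-1}$ and satisfies $e_jD\neq0$.
\end{lemma}
{\em Proof.} Put $g=1-\sum_{i<j}e_i$. The inequality above gives $gD\neq0$. Write $g$ and $1-g$ as sums of pairwise orthogonal primitive idempotents, and let $e_j$ be a summand of $g$ with $e_jD\neq0$. A primitive idempotent has rank at most $1$ on $D$ over $\End_\cA(D)$. So exactly $\ell=\ell(D)$ of all the summands, say $f_1,\dots,f_\ell$, are non-zero on $D$. Each $\cA f_i$ is a projective cover of $D$, and hence is isomorphic to $\cA e_j$. Thus there are $\alpha_i\in f_i\cA e_j$ and $\beta_i\in e_j\cA f_i$ with $\beta_i\alpha_i=e_j$ (see \cite[\S21]{La}). For $i\neq k$ we have $\beta_i\alpha_k=0$, because $f_if_k=0$. \hfill $\blacksquare$\\

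We will need Chevalley's theorem \cite[Chapter I, \S2]{Se}.

\begin{fact}\label{chevalley}
If $0$ is the only common zero in $\F_p^n$ of some polynomials over $\F_p$, then the sum of their degrees is at least $n$.
\end{fact}

We turn to model theory. A theory has NIP if there are no formula $\varphi(x,y)$ and tuples $a_i$ ($i\in\omega$), $b_S$ ($S\subseteq\omega$) in a model such that $\varphi(a_i,b_S)$ holds exactly when $i\in S$. \emph{Except in Remark \ref{sharp}, we work in a monster model $\C=\C^{eq}$ of an $\omega$-categorical theory with NIP.} Definable means definable with parameters. We may name finitely many parameters whenever it is convenient. The following is a standard consequence of the Ryll-Nardzewski theorem.

\begin{fact}\label{RN}
Let $X$ and $Y$ be definable over a finite set $P$.\\
(i) Only finitely many subsets of $X$ are invariant under $\Aut(\C/P)$, and they are all $P$-definable.\\
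(ii) The sets $\acl(P,y)\cap X$, for $y\in Y$, are finite and of bounded size.
\end{fact}

In particular, definable groups have finite exponent, and a definable subset of a definable group generates a definable subgroup. The $n$-generated subrings of a definable ring have bounded size. Finitely many definable endomorphisms of a definable abelian group generate a finite ring.

Next, we state the Baldwin--Saxl condition (see \cite[Theorem 1.0.5]{Wa}).

\begin{fact}\label{BS}
For each uniformly definable family of subgroups of a definable group, there is $N$ such that every finite intersection of members of the family equals the intersection of at most $N$ of these members. In particular, there are no members $H_0,\dots,H_N$ and elements $g_0,\dots,g_N$ such that $g_j\in H_i$ exactly when $i\neq j$.
\end{fact}

A definable group is \emph{connected} if it has no proper definable subgroup of finite index. By a theorem of Shelah (see \cite[Proposition 6.1]{HPP}), a definable group $G$ in an NIP theory has a smallest type-definable subgroup of bounded index. By Fact \ref{RN}(i), this subgroup is definable over the same parameters as $G$. So it is connected and of finite index, and we denote it by $G^0$.

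A ring is connected if its additive group is. For a definable ring $R$, the group $R^0$ is an ideal, since definable homomorphic images of connected groups are connected. If $R$ is connected, then so is $RR$, being generated by the connected groups $aR$. Hence all $R^{(n)}$ are then definable and connected.

\begin{definition}
A definable abelian group $G$ has fsg if, for some small model $M$ and some global type $q$ concentrated on $G$, all translates of $q$ are finitely satisfiable in $M$.
\end{definition}

We will use fsg only through the following property of a definable abelian group $V$.
\begin{itemize}
\item[$(\dagger)$] For each uniformly definable family of proper subgroups of $V$, some finite subset of $V$ is contained in no member of the family.
\end{itemize}

\begin{remark}\label{dagger}
If $G$ has fsg, then $G^0$ satisfies $(\dagger)$. Moreover, $(\dagger)$ passes to definable quotients and to finite products.
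\end{remark}
{\em Proof.} If $H$ is a proper definable subgroup of $G^0$, then some translate of $q$ concentrates on $G^0\setminus H$. So $G^0\setminus H$ meets $M$, and compactness gives $(\dagger)$. For quotients, take preimages of the subgroups. For products, intersect the subgroups with each factor. \hfill $\blacksquare$

\section{$\boldsymbol{\omega}$-categorical non-associative rings with NIP}

The aim of this section is to prove statements (1) and (2) from the introduction. We begin by finding a sequence whose polynomial relations are invariant under all permutations.

Let $G$ and $H$ be abelian groups. For $f\colon G\to H$ and $h\in G$, put $(\Delta_hf)(x)=f(x+h)-f(x)$. The map $f$ is \emph{polynomial} if, for some $k$, all the maps $\Delta_{h_1}\cdots\Delta_{h_k}f$ are zero. For instance, ring terms define polynomial maps. Fix a countable model $M_0\prec\C$.

\begin{lemma}\label{free}
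Let $G$ be a connected, $\emptyset$-definable abelian group. There is a sequence $(x_i)_{i\geq1}$ in $G$ such that, for each $n$, every $M_0$-definable polynomial map on $G^n$ which vanishes at $(x_1,\dots,x_n)$ is zero.
\end{lemma}
{\em Proof.} The groups $G^n$ are connected. So, by compactness, it suffices to show that a connected abelian group $G$ is not covered by the zero sets of finitely many non-zero definable polynomial maps. As $G$ is abelian, there is a translation invariant, finitely additive probability measure $\mu$ on all subsets of $G$. We show that a definable polynomial map $f$ whose zero set $Z$ has positive measure is zero.

We use induction on the number $k$ above, the case $k=0$ being trivial. The set $S=\{h:\Delta_hf=0\}$ is a definable subgroup of $G$. If $\mu(Z\cap(Z-h))>0$, then $h\in S$ by the induction hypothesis. Among more than $1/\mu(Z)$ translates of $Z$, two meet in positive measure. Hence $S$ has finite index, and $S=G$. So $f$ is constant, and therefore zero. \hfill $\blacksquare$\\

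We call such a sequence \emph{free}. Suppose that $L$ is a connected, $\emptyset$-definable ring, $(x_i)$ is a free sequence in $L$, and $F$ is the subring generated by the $x_i$. Every ring relation between the $x_i$ is an identity of $L$. Therefore every map $\{x_i:i\geq1\}\to L$ extends to a ring homomorphism $F\to L$. In particular, permutations of the indices induce automorphisms of $F$. These need not be elementary maps.

\begin{lemma}\label{dense}
Let $L$, $(x_i)$ and $F$ be as above, and let $t(y_1,\dots,y_k,\bar u)$ be a ring term which is additive in each $y_i$. For all sufficiently large $N$, the following holds for every tuple $\bar c$ from $F$: if $t(\bar y,\bar c)=0$ for all $\bar y\in\{x_1,\dots,x_N\}^k$, then $t(\bar y,\bar c)=0$ for all $\bar y\in L^k$.
\end{lemma}
{\em Proof.} Suppose first that $k=1$. Take $N$ as in Fact \ref{BS} for the kernels of the maps $t(\cdot,\bar u)$. Choose $n>N$ such that $\bar c$ lies in the subring generated by $x_1,\dots,x_{n-1}$. For $j\in\{1,\dots,N,n\}$, let $\tau_j$ be the automorphism of $F$ which exchanges $x_j$ and $x_n$ and fixes the other generators. If $t(x_n,\bar c)\neq0$, then for all $i,j\in\{1,\dots,N,n\}$ we have
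$$t(x_i,\tau_j\bar c)=0\iff i\neq j.$$
This contradicts the choice of $N$. So $t(x_n,\bar c)=0$, and we can substitute any element of $L$ for $x_n$.

For general $k$, apply this case to one variable at a time, treating the others as part of $\bar c$. We get $t(\bar y,\bar c)=0$ for all $\bar y\in F^k$. Now take for $\bar y$ distinct generators not occurring in $\bar c$, and substitute. \hfill $\blacksquare$

\begin{proposition}\label{locnil}
A connected, definable, locally nilpotent ring $L$ is nilpotent.
\end{proposition}
{\em Proof.} We may assume that $L$ is non-zero and $\emptyset$-definable. Take $N\geq 1$ as in Lemma \ref{dense} for the terms $yu$ and $uy$. The subring generated by $x_1,\dots,x_N$ is non-zero and nilpotent, so it has a non-zero element $c$ annihilating it on both sides. By the lemma, $c\in\Ann(L)$.

Define $Z_0=0$ and $Z_{i+1}/Z_i=\Ann(L/Z_i)$. These ideals are $\emptyset$-definable, so the chain stabilizes. By the first paragraph, applied to the quotients $L/Z_i$, it can only stabilize at $L$. Hence $L$ is nilpotent. \hfill $\blacksquare$

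\begin{theorem}\label{solvable}
Let $R$ be a ring, not necessarily associative, which is interpretable in an $\omega$-categorical structure with NIP. Then $R^0$ is solvable. In particular, $R$ is solvable-by-finite.
\end{theorem}
{\em Proof.} Assume that $R$ is $\emptyset$-definable and that $R^0$ is not solvable. The derived series of $R^0$ stabilizes at a non-zero connected ring. Let $L$ be its quotient by a maximal proper $\emptyset$-definable ideal. Then $L$ is connected, $LL=L\neq0$, and the only $\emptyset$-definable ideals of $L$ are $0$ and $L$. For each prime $p$, the elements killed by $p$ form such an ideal. So $L$ is an $\F_p$-algebra for some $p$.

\medskip\noindent
{\bf Claim 1} If $I$ is an ideal of $L$ with $II=0$, then $I=0$.

\medskip\noindent
{\em Proof of Claim 1.} Otherwise the sum of all such ideals is a non-zero invariant ideal, and so it equals $L$. Let $I_1,\dots,I_k$ be ideals with zero square. A composition of $k+1$ multiplications by elements of $I_1\cup\dots\cup I_k$ uses some $I_j$ twice, and hence is zero. Thus $I_1+\dots+I_k$ is nilpotent, and $L$ is locally nilpotent (compare \cite[Section 2.2]{DT}). By Proposition \ref{locnil}, $L$ is nilpotent, which contradicts $LL=L$. \hfill $\blacksquare$

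\medskip
Fix a free sequence $(x_i)$ in $L$, and let $F$ be the subring it generates. Write $(d)$ for the ideal of $L$ generated by $d$. By Fact \ref{RN}(i), applied to $L\times L$, there is $m$ such that every ideal $(d)$ is spanned by the images of $d$ under compositions of at most $m$ multiplications, the empty composition included.

Consider the finitely many terms $(\rho(\bar y)u)\cdot(\rho'(\bar y')v)$, where $\rho$ and $\rho'$ are compositions of at most $m$ left or right multiplications, all by distinct variables. Take $N\geq 1$ as in Lemma \ref{dense} for all these terms. Let $\Sigma$ be the finite set of compositions of at most $m$ multiplications by elements of $\{x_1,\dots,x_N\}$. Then, for $c,d\in F$,
\begin{equation*}\tag{$*$}
\mbox{if } (\sigma c)(\sigma'd)=0 \mbox{ for all } \sigma,\sigma'\in\Sigma, \mbox{ then } (c)(d)=0.
\end{equation*}

Call a subring $B$ of $F$ \emph{admissible} if it is finite and contains $x_1,\dots,x_N$. In this case $\cM(B)$ is a finite algebra of operators on $L$ containing $\Sigma$. The minimal non-zero ideals of $B$ are simple $\cM(B)$-modules.

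\medskip\noindent
{\bf Claim 2} There is $C$ such that every admissible $B$ has a minimal ideal $D$ with $\dim B\leq C\dim D$.

\medskip\noindent
{\em Proof of Claim 2.} Let $N'$ be given by Fact \ref{BS} for the subgroups
$$H_d=\{c\in L:(\sigma c)(\sigma'd)=0\mbox{ for all }\sigma,\sigma'\in\Sigma\},\qquad d\in L.$$
Let $U$ be the union of the minimal ideals of $B$. If $0\neq c\in B$, then the ideal of $B$ generated by $c$ contains a non-zero $d\in U$. By Claim 1, $0\neq(d)(d)\subseteq(c)(d)$. So $c\notin H_d$ by $(*)$. Thus $B\cap\bigcap_{d\in U}H_d=0$.

It follows that there are minimal ideals $D_1,\dots,D_{N'}$ of $B$ and elements $d_i\in D_i$ with $B\cap\bigcap_iH_{d_i}=0$. The linear map
$$c\mapsto\big((\sigma c)(\sigma'd_i)\big)_{i,\sigma,\sigma'}$$
embeds $B$ in $\prod_iD_i^{|\Sigma|^2}$. So we can take $C=N'|\Sigma|^2$. \hfill $\blacksquare$

\medskip
Let $s$ bound the size of the subrings of $L$ generated by $N+2$ elements.

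\medskip\noindent
{\bf Claim 3} If $D$ is a minimal ideal of an admissible $B$, then $\dim D\leq s^2\ell(D)$.

\medskip\noindent
{\em Proof of Claim 3.} Let $\lambda$ generate the multiplicative group of the field $E=\End_{\cM(B)}(D)$. Since $\lambda$ commutes with multiplications by elements of $D$, we have $\lambda(cd)=(\lambda c)d=c(\lambda d)$ for $c,d\in D$.

Take $0\neq d_0\in D$. By $(*)$ and Claim 1, we can choose $\sigma_i,\sigma_i'\in\Sigma$ recursively so that
$$d_{i+1}:=(\sigma_id_i)(\sigma_i'd_i)\neq0.$$
Put $c_0=\lambda d_0$ and $c_{i+1}=(\sigma_ic_i)(\sigma_i'c_i)$. By induction, $c_i=\lambda^{2^i}d_i$. All the $c_i$ and $d_i$ lie in the subring generated by $x_1,\dots,x_N,c_0,d_0$. So $(c_i,d_i)=(c_j,d_j)$ for some $i<j\leq s^2$, and then $\lambda^{2^j-2^i}=1$. Hence $|E|\leq2^{s^2}$, and $\dim E\leq s^2$. \hfill $\blacksquare$

\medskip
Fix $n\geq N$ with $n>s^2C(C+1)$, and let $B_0$ be the subring generated by $x_1,\dots,x_n$. The $x_i$ are linearly independent, so $\dim B_0\geq n$. We construct admissible rings $B_0\subseteq B_1\subseteq\dots$, numbers $\ell_j$, and pairwise orthogonal idempotents $e_j\in\cM(B_j)$ such that:
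\begin{itemize}
\item[(a)] $B_j$ is contained in the subring generated by $x_1,\dots,x_{n+j}$;
\item[(b)] $\dim B_j\geq n(1+1/C)^j$;
\item[(c)] $e_j$ is $\ell_j$-small in $\cM(B_j)$, and $\ell_j\geq(\dim B_j)/(s^2C)$.
\end{itemize}

Suppose that $B_0,\dots,B_j$ and $e_0,\dots,e_{j-1}$ have been constructed. Take a minimal ideal $D_j$ of $B_j$ as in Claim 2, and put $\ell_j=\ell(D_j)$. Claim 3 gives the inequality in (c). Moreover,
$$\sum_{i<j}\frac1{\ell_i}\leq\frac{s^2C}{n}\sum_{i\geq0}(1+1/C)^{-i}=\frac{s^2C(C+1)}{n}<1.$$
So Lemma \ref{idempotents} provides an $\ell_j$-small idempotent $e_j\in\cM(B_j)$, orthogonal to the previous ones, with $e_jD_j\neq0$. Put
$$u_j=e_jx_{n+j+1},$$
and let $B_{j+1}$ be the subring generated by $B_j$ and $u_j$. It satisfies (a).

To check (b), consider the subspace $Y=\cM(B_j)u_j$ of $B_{j+1}$. For $a\in L$, let $\pi_a\colon F\to L$ be the homomorphism which sends $x_{n+j+1}$ to $a$ and fixes the other generators. It fixes $B_j$ pointwise, so it commutes with the operators from $\cM(B_j)$. Since $\pi_0(Y)=0$, we get $Y\cap B_j=0$. If $a\in D_j$ and $e_ja\neq0$, then $\pi_a(Y)=D_j$. Therefore
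$$\dim B_{j+1}\geq\dim B_j+\dim D_j\geq(1+1/C)\dim B_j.$$
This completes the construction.

Finally, take any $k$ and put $z=u_0+\dots+u_{k-1}$. By orthogonality, $e_jz=u_j$ for $j<k$. As $e_j\in\cM(B_j)$, every subring containing $B_j$ and $z$ contains $u_j$, and hence $B_{j+1}$. So $B_k$ is generated by the $n+1$ elements $x_1,\dots,x_n,z$. For large $k$, (b) contradicts Fact \ref{RN}(ii). \hfill $\blacksquare$

\begin{corollary}\label{classical}
Let $R$ be as in Theorem \ref{solvable}. If $R$ is an alternative ring, a Jordan ring without $2$-torsion, or a Lie ring, then $R^0$ is nilpotent.
\end{corollary}
{\em Proof.} In the first two cases, by Proposition \ref{locnil}, it is enough to show that each finite subring $B$ of $R^0$ is nilpotent. We may assume that $|B|$ is a power of a prime $p$. The algebra $B/pB$ is solvable by Theorem \ref{solvable}, and hence nil. A finite-dimensional nil algebra is nilpotent if it is alternative, or Jordan of characteristic different from $2$ \cite[Theorems 3.2 and 4.3]{Sc}. So all sufficiently long compositions of multiplications map $B$ into $pB$. Iterating, we see that $B$ is nilpotent.

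In the Lie case, as in the proof of Proposition \ref{locnil}, it is enough to show that a non-zero, connected, $\emptyset$-definable, solvable Lie ring $L$ has non-zero center. Let $W$ be a minimal non-zero $\emptyset$-definable ideal of $L$, and suppose that $[L,W]\neq0$. Let $A$ be the last term of the derived series of $L$ with $[A,W]\neq0$. It is a connected ideal. The operators $T_a=[a,\cdot\,]$ on $W$, for $a\in A$, commute with each other. Their common kernel is a $\emptyset$-definable ideal properly contained in $W$, so it is zero.

Let $(a_i)$ be a free sequence in $A$. If an integer polynomial $f$ satisfies $f(T_{a_1},\dots,T_{a_n})=0$, then $f(T_{b_1},\dots,T_{b_n})=0$ for all $\bar b\in A^n$. Indeed, otherwise $\bar b\mapsto f(T_{b_1},\dots,T_{b_n})w$ would be a non-zero polynomial map for some $w\in W(M_0)$.

Take $N$ as in Fact \ref{BS} for the groups $\ker T_a$. The operators $T_{a_1},\dots,T_{a_N}$ generate a finite, commutative, unital ring. The ideal which they generate in it is proper, as one sees by substituting $\bar b=0$. So this ideal has non-zero annihilator: there is $\rho=f(T_{a_1},\dots,T_{a_N})\neq0$ with $T_{a_i}\rho=0$ for all $i\leq N$. Since the common kernel of the $T_a$ is zero, $T_b\rho\neq0$ for some $b\in A$. Hence $T_{a_{N+1}}\rho\neq0$. Permuting the indices, we obtain $w_1,\dots,w_{N+1}\in W$ such that $T_{a_i}w_j=0$ exactly when $i\neq j$. This contradicts the choice of $N$. \hfill $\blacksquare$

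\begin{remark}\label{sharp}
There is an infinite, simple, unital Jordan ring which is $\omega$-categorical and supersimple. It has NTP$_2$ and is not solvable-by-finite.
\end{remark}
{\em Proof.} Let $p$ be odd, and let $V$ be a countably infinite $\F_p$-space with a non-degenerate symmetric bilinear form. This structure is well known to be $\omega$-categorical and supersimple. It interprets the Jordan algebra $\F_p\oplus V$ with the product
$$(\alpha,u)(\beta,v)=(\alpha\beta+\langle u,v\rangle,\ \alpha v+\beta u).$$
A non-zero ideal contains some $(0,v)$ with $v\neq0$: if it contains $(\alpha,u)$ with $\alpha\neq0$, multiply by a non-zero vector orthogonal to $u$. By non-degeneracy, it then contains the identity element $(1,0)$. \hfill $\blacksquare$

\section{$\boldsymbol{\omega}$-categorical non-associative rings with NIP and fsg}

Here we prove Conjecture \ref{conj} for rings with fsg. It will follow from a statement about additive families of endomorphisms. The strategy is the same as for Theorem \ref{solvable}, but the action does not produce new operators from old ones. We will find them by means of algebraic closure.

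\begin{proposition}\label{action}
Let $V$ and $W$ be definable abelian groups, and let $(a,w)\mapsto aw$ be a definable biadditive map $V\times W\to W$. Assume that $V$ is connected and satisfies $(\dagger)$. Then there is $n$ such that $a_1(a_2(\cdots(a_nw)))=0$ for all $a_1,\dots,a_n\in V$ and $w\in W$.
\end{proposition}
{\em Proof.} Assume that everything is $\emptyset$-definable and that there is no such $n$. For $A\subseteq V$, let $\cE(A)$ be the unital ring of endomorphisms of $W$ generated by the action of $A$. It is finite if $A$ is finite. Put $\cE=\cE(V)$. Every element of $\cE$ has an idempotent positive power. By Fact \ref{RN}(i), the relation $w'\in\cE w$ is definable, so the cyclic $\cE$-submodules of $W$ are uniformly definable.

\medskip\noindent
{\bf Claim 1} The $\cE$-module $W$ has a definable simple subquotient on which $V$ acts non-trivially.

\medskip\noindent
{\em Proof of Claim 1.} Put $Z_0=0$ and $Z_{i+1}=\{w:Vw\subseteq Z_i\}$. This chain stabilizes at some $Z\neq W$. For $w\notin Z$, the subgroups $\{a\in V:aw\in Z\}$ are proper. By $(\dagger)$, there is a finite $A\subseteq V$ which annihilates no non-zero element of $W/Z$. So the finite non-unital ring of operators generated by $A$ is not nilpotent, and it contains an idempotent $e\neq0$. Fix $w\neq0$ with $ew=w$. Then $V$ acts non-trivially on every non-zero quotient of $\cE w$.

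Suppose that $\pi$ is an $\cE$-homomorphism from $\cE w$ onto a direct sum $S_1\oplus\dots\oplus S_k$ of simple modules. Write $\pi(w)=w_1+\dots+w_k$ with $0\neq w_i\in S_i$. Choose $\rho_i\in\cE$ with $\rho_i\pi(w)=w_i$. Then $\rho_i$ fixes $w_i$ and kills $w_j$ for $j\neq i$. Recursively, let $f_i$ be an idempotent positive power of $g_i\rho_ig_i$, where $g_i=1-\sum_{j<i}f_j$. The $f_i$ are pairwise orthogonal, and $f_i$ also fixes $w_i$ and kills $w_j$ for $j\neq i$. Put
$$H_i=\cE\Big(\sum_{j\neq i}f_jw\Big).$$
By orthogonality, $f_jw\in H_i$ for $j\neq i$. Applying $\pi$, we see that $f_iw\notin H_i$. So $k$ is bounded, by Fact \ref{BS}.

Take $\pi$ with $k$ maximal; $k\geq1$ since $\cE w$ is cyclic. Then $\ker\pi$ is the intersection of all maximal submodules of $\cE w$. It is invariant over $w$, and hence definable. A simple summand of $\cE w/\ker\pi$ is cyclic, and hence also definable. It is a quotient of $\cE w$, so $V$ acts on it non-trivially. \hfill $\blacksquare$

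\medskip
Replace $W$ by this subquotient and $V$ by its quotient by the kernel of the action. Name the parameters, together with some $w_0\in W\setminus\{0\}$. Now $W$ is a simple $\cE$-module and $V\subseteq\End(W)$, so both are $\F_p$-spaces for some prime $p$. The group $V$ still satisfies $(\dagger)$. It is non-zero and connected, and hence infinite. By Fact \ref{RN}(i), there is $m\geq1$ such that, for every $w\neq0$,
\begin{equation*}\tag{$**$}
\begin{array}{l}
\mbox{each element of $W$ is a sum of at most $m$ elements}\\
\mbox{of the form $a_1\cdots a_kw$, where $0\leq k\leq m$ and $a_i\in V$.}
\end{array}
\end{equation*}

\medskip\noindent
{\bf Claim 2} There is a non-zero finite subspace $A_*\leq V$ such that $a\,\cE(A_*)w\neq0$ for all non-zero $a\in V$ and $w\in W$.

\medskip\noindent
{\em Proof of Claim 2.} Consider the subgroups
$$\{y\in V: a\,a_1\cdots a_{i-1}\,y\,a_{i+1}\cdots a_kw=0\},\qquad i\leq k\leq m,$$
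with arbitrary $a,a_j\in V$ and $w\in W$. By $(\dagger)$, there is a non-zero finite subspace $A_*$ contained in none of them except $V$. Suppose that $w\neq 0$ and $a\,\cE(A_*)w=0$. Freeing one variable at a time, we get $a\,a_1\cdots a_kw=0$ for all $k\leq m$ and all $a_i\in V$. By $(**)$, $aW=0$, and so $a=0$. \hfill $\blacksquare$

\medskip
Put $C=\dim\cE(A_*)$. Let $A\supseteq A_*$ be a finite subspace of $V$, and let $M$ be a non-zero finite $\cE(A)$-submodule of $W$. Take $0\neq w\in M$ and a basis $(\rho_i)$ of $\cE(A_*)$. By Claim 2, the map $a\mapsto(a\rho_iw)_i$ embeds $A$ in $M^C$. Thus
\begin{equation*}\tag{$***$}
\dim A\leq C\dim M.
\end{equation*}
We also need a bound in terms of the dimension over the endomorphism field.

\medskip\noindent
{\bf Claim 3} There is $C'$ such that $\dim A\leq C'\ell(D)^2$ whenever $A\supseteq A_*$ is a finite subspace of $V$ and $D$ is a simple $\cE(A)$-submodule of $W$.

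\medskip\noindent
{\em Proof of Claim 3.} There are finitely many types over $A_*$ of elements $a\in V$, so the rings $\cE(A_*\cup\{a\})$ have size at most some $s$. Let $\Pi$ be the finite set of formal $\F_p$-linear combinations of the words
$$\rho_0X\rho_1X\cdots X\rho_k,\qquad 1\leq k\leq s,\quad\rho_i\in\cE(A_*).$$
The ideal $I_a$ generated by $a$ in $\cE(A_*\cup\{a\})$ equals $\{f(a):f\in\Pi\}$. Indeed, the spans of such words with at most $k$ occurrences of $a$ increase with $k$, and they are constant from the first repetition on.

Let $0\neq a\in A$. By Claim 2, $I_a$ annihilates no non-zero element of $D$. So its image in $\End(D)$ is not nilpotent. Since finite associative nil rings are nilpotent, some $f(a)$ with $f\in\Pi$ is not nilpotent on $D$.

Put $E=\End_{\cE(A)}(D)$ and $\ell=\ell(D)$. For $f\in\Pi$ and $a\in A$, let $\chi_{f,1}(a),\dots,\chi_{f,\ell}(a)$ be the non-leading coefficients of the characteristic polynomial of $f(a)$ on the $E$-space $D$. They are polynomials over $E$, of degree at most $s\ell$, in the $\F_p$-coordinates of $a$. By the previous paragraph, their only common zero in $A$ is $0$.

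Each $f(a)$ lies in an $\F_p$-algebra of size at most $s$, so its eigenvalues have degree at most $s$ over $\F_p$. Hence all the values $\chi_{f,i}(a)$ lie in one subfield $E_0\subseteq E$ with $\dim E_0\leq s!$. Choose at most $s!$ linear functionals $E\to\F_p$ which separate the points of $E_0$, and compose them with the $\chi_{f,i}$. We get at most $|\Pi|\,s!\,\ell$ polynomials over $\F_p$, of degree at most $s\ell$, whose only common zero in $A$ is $0$. By Fact \ref{chevalley}, $\dim A\leq|\Pi|\,s!\,s\,\ell^2$. \hfill $\blacksquare$

\medskip
Put $r=m^2$.

\medskip\noindent
{\bf Claim 4} If $n>rk$, then every definable homomorphism $V^n\to W^k$ has infinite kernel.

\medskip\noindent
{\em Proof of Claim 4.} Suppose that such a homomorphism, defined over a finite set $P$, has finite kernel. By $(**)$ for $w_0$, each element of $W^k$ is definable over $rk$ elements of $V$. So any $n$ elements of $V$ are algebraic over $P$ and some $n-1$ elements of $V$. Iterating, we see that every finite subset of $V$ is algebraic over $P$ and some $n-1$ elements of $V$. As $V$ is infinite, this contradicts Fact \ref{RN}(ii). \hfill $\blacksquare$

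\medskip
Call a finite subspace $A\leq V$ \emph{closed} if $A_*\subseteq A=\acl(A)\cap V$. Call an $A$-definable group \emph{$A$-minimal} if it is infinite and all its proper $A$-definable subgroups are finite. By Fact \ref{RN}(i), every infinite $A$-definable group has an $A$-minimal subgroup. A non-zero $A$-definable homomorphism on an $A$-minimal group has finite kernel and $A$-minimal image.

For closed $A$, let $\Lambda(A)$ be the finite group of $A$-definable homomorphisms $V\to W$ generated by the maps $v\mapsto\rho\,v\,\rho'w_0$, where $\rho,\rho'\in\cE(A)$. For $v\neq0$, the set $\Lambda(A)v=\{\lambda(v):\lambda\in\Lambda(A)\}$ is a finite $\cE(A)$-submodule of $W$. It is non-zero by Claim 2. Put $\varepsilon=1/(2rC)$.

\medskip\noindent
{\bf Claim 5} For every closed $A$, there are an $A$-minimal subgroup $K\leq V$ and $b\in K$ such that $\dim(\acl(A,b)\cap V)\geq(1+\varepsilon)\dim A$.

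\medskip\noindent
{\em Proof of Claim 5.} Put $\Lambda=\Lambda(A)$, $\delta=(\dim A)/C$ and $W_0=\acl(A)\cap W$. Let $v\in V\setminus A$. As $v$ is not algebraic over $A\cup W_0$, there is $v'\neq v$ with the same type over this set. If $\lambda\in\Lambda$ and $\lambda(v)\in W_0$, then $\lambda(v-v')=0$. By $(***)$, $\dim\Lambda(v-v')\geq\delta$. It follows that the image of $\Lambda v$ in $W/W_0$ has dimension at least $\delta$.

Suppose that the claim fails. Let $b_1,\dots,b_t$ represent the types over $A$ of the elements of $A$-minimal subgroups of $V$. Write $\acl(A,b_i)\cap V=A\oplus X_i$. Then $\dim X_i<\varepsilon\dim A=\delta/(2r)$.

Let $k$ be large and $n=rk+1$. Choose a $k\times n$ matrix $\Theta$ with independent, uniformly distributed entries from $\Lambda$, and view it as a homomorphism $V^n\to W^k$. A non-zero $\bar v\in X_i^n$ has a coordinate outside $A$. So, by the first paragraph, the probability that $\Theta\bar v\in W_0^k$ is at most $p^{-k\delta}$. The number of such tuples, for all $i$ together, is at most
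$$t\,p^{n\delta/(2r)}=t\,p^{k\delta/2+\delta/(2r)},$$
which is less than $p^{k\delta}$ for large $k$. Hence we can fix $\Theta$ such that $\Theta\bar v\notin W_0^k$ for all $i$ and all non-zero $\bar v\in X_i^n$.

By Claim 4, $\ker\Theta$ has an $A$-minimal subgroup $H$. Take $\bar h\in H$ with some coordinate $h_\nu\notin A$. The projection of $H$ to this coordinate has finite kernel and $A$-minimal image. So $\bar h$ is algebraic over $A,h_\nu$. Applying an automorphism over $A$, we may also assume that $h_\nu=b_i$ for some $i$. Then $\bar h=\bar a+\bar v$ with $\bar a\in A^n$ and $0\neq\bar v\in X_i^n$. But now $\Theta\bar v=-\Theta\bar a\in W_0^k$, contrary to the choice of $\Theta$. \hfill $\blacksquare$

\medskip
Start with a closed subspace $A_0$. Given $A_j$, take $K_j$ and $b_j$ as in Claim 5, and put $A_{j+1}=\acl(A_j,b_j)\cap V$. This subspace is closed, and $b_j\neq0$. Let $D_j$ be a simple $\cE(A_j)$-submodule of $\Lambda(A_j)b_j$. By Claim 3,
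$$C'\ell(D_j)^2\geq\dim A_j\geq(1+\varepsilon)^j\dim A_0.$$
As $V$ is infinite, we can choose $A_0$ so large that this forces $\sum_j1/\ell(D_j)<1$. Applying Lemma \ref{idempotents} repeatedly, we get pairwise orthogonal idempotents $e_j\in\cE(A_j)$ with $e_jD_j\neq0$. Choose $\lambda_j\in\Lambda(A_j)$ such that
$$u_j:=e_j\lambda_j(b_j)\neq0.$$
The $A_j$-definable homomorphism $e_j\lambda_j$ is non-zero on the $A_j$-minimal group $K_j$, so it has finite kernel there. Therefore $b_j\in\acl(A_j,u_j)$.

Take any $k$ and put $z=u_0+\dots+u_{k-1}$. For $j<k$, the element $u_j=e_jz$ is definable over $A_j,z$, and so $A_{j+1}\subseteq\acl(A_j,z)$. Hence $A_k\subseteq\acl(A_0,z)$. For large $k$, this contradicts Fact \ref{RN}(ii). \hfill $\blacksquare$

\begin{theorem}\label{nilpotent}
Let $R$ be a ring, not necessarily associative, which is interpretable in an $\omega$-categorical structure with NIP. If $(R,+)$ has fsg, or more generally if $(R^0,+)$ satisfies $(\dagger)$, then $R^0$ is nilpotent. In particular, $R$ is nilpotent-by-finite.
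\end{theorem}
{\em Proof.} By Remark \ref{dagger}, the connected group $V=R^0\times R^0$ satisfies $(\dagger)$. Let it act on $W=R$ by $(a,b)w=aw+wb$. These operators include all left and right multiplications by elements of $R^0$. Now apply Proposition \ref{action}. \hfill $\blacksquare$

\begin{question}\label{question}
Does Proposition \ref{action} hold without the assumption $(\dagger)$?
\end{question}

A positive answer is equivalent to Conjecture \ref{conj}. One direction is the proof just given. For the other, apply the conjecture to the ring $V\oplus W$ with the product $(a,w)(a',w')=(0,aw')$, and note that $VW\subseteq W^0$ because $V$ is connected.

\end{document}
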